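\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\tot}{\rho^{\rm tot}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Local defects are always neutral in the Thomas-Fermi-von Weizs\"acker theory if and only if the host is thick at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine all the host materials in which the Thomas-Fermi-von Weizs\"acker (TFW) theory forbids charged local defects. The nuclear distribution of the host is an arbitrary non-negative Radon measure on $\R^3$, with no upper or lower bound on its density. We prove that three properties are equivalent: local defects are always neutral; the TFW ground state is unique; a Wiener type series built from the nuclear distribution diverges. When they hold, the ground state is the thermodynamic limit of neutral clusters and of neutral supercells. The criterion is met by crystals with surfaces or cracks, by films and wires, periodic or not, and by every non-trivial stationary ergodic distribution of nuclei.
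\end{abstract}

\section{Introduction}

A charge inserted in a piece of matter is partly or totally compensated by a rearrangement of the electrons. Whether the compensation is total depends on the electronic structure model. It is only partial for insulating crystals in the reduced Hartree-Fock theory (see \cite{CDL} and the discussion in \cite{CE}). It is total for a homogeneous Thomas-Fermi medium \cite{LS}. For the Thomas-Fermi-von Weizs\"acker (TFW) model, Canc\`es and Ehrlacher \cite{CE} proved that a local defect in a periodic crystal is always neutral, in the sense that the Fourier transform of its total charge density has Lebesgue value zero at the origin. The answer must also depend on the host, since a TFW molecule can be ionized \cite{BBL}.

\medskip

The theory of non-periodic TFW systems goes back to Catto, Le Bris and Lions \cite[Theorem 6.10]{CLL}. They proved existence and uniqueness of the ground state for the nuclear distributions $m$ such that
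\begin{equation}\label{eq:H}
\sup_{x\in\R^3} m(B(x,1))<\infty \qquad\mbox{and}\qquad \lim_{R\to\infty}\ \inf_{x\in\R^3}\frac{m(B(x,R))}{R}=\infty .
\end{equation}
Under these conditions the electronic density is bounded above and below by positive constants. For smeared nuclei satisfying (\ref{eq:H}), Nazar and Ortner \cite{NO} showed that the response to a perturbation is exponentially localized, and deduced that local defects are neutral, with rates. Fischer and Kniely \cite{FK} extended the locality estimate to point nuclei. To our knowledge, these are the most general results on the screening of defects.

As pointed out in \cite{NO}, the second condition in (\ref{eq:H}) leaves out surfaces and cracks. It also leaves out films and wires, and a Poisson cloud of nuclei violates both conditions. Some special geometries have been studied separately: periodic polymers and films in \cite{BLB}, semi-infinite crystals in \cite{Blanc}, a layer in an applied field in \cite{BM}. Planar defects in a bulk crystal are treated in \cite{KR}. We are not aware of any neutrality theorem for a host containing arbitrarily large voids.

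\medskip

In the present work both conditions in (\ref{eq:H}) are removed, and replaced by one which is necessary and sufficient. Let $\lambda(R)$ be the lowest Neumann eigenvalue, in the ball of radius $R$ centered at the origin, of the operator $-\Delta+\min(1,m(B(x,1)))$. We prove that for every non-negative Radon measure $m$,
$$
\mbox{local defects are always neutral}\iff\mbox{the ground state is unique}\iff\sum_{l\ge0}4^l\lambda(2^l)=\infty .
$$
A single infinite chain of atoms is enough to make the series diverge.

The TFW system has no comparison principle, and we compare two solutions by weighted energy estimates, as in \cite{CLL,Blanc,NO}. In these estimates, the bounds on the density are replaced by three ingredients: a Harnack inequality for $\rho/(1+\rho)$ whose constant does not depend on the nuclei, a universal local bound on the difference of two potentials, and an almost monotonicity formula for this difference at infinity. We also use Solovej's maximum principle \cite{Sol} and an identity of Brezis-Oswald type \cite{BO}. Wiener criteria for the linear equation $\Delta h=Vh$ are well known \cite{Batty,GH}; we prove the variant we need and claim no novelty for it.

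\medskip

Section~\ref{sec:model} introduces the ground states of an arbitrary nuclear distribution. Section~\ref{sec:results} contains the criterion (Section~\ref{sec:thick}), the main theorem (Section~\ref{sec:defects}), the thermodynamic limit (Section~\ref{sec:TL}) and examples (Section~\ref{sec:examples}). The proofs are in Section~\ref{sec:proofs}.

\section{The TFW model for an arbitrary nuclear distribution}\label{sec:model}

We write $B_r=B(0,r)$, $S_r=\partial B_r$, and $\langle f\rangle_\Omega$ for the mean value of $f$ on $\Omega$. We set $G(x)=(4\pi|x|)^{-1}$ and $D(f,g)=\int f\,(G\star g)$. The set of non-negative Radon measures on $\R^3$ is denoted by $\cM$.

Whatever the values of the Thomas-Fermi and von Weizs\"acker constants, the units can be chosen so that the energy of a finite system with (smeared) nuclear density $m$ and electronic density $u^2$ is
$$
E(m,u)=\int_{\R^3}|\nabla u|^2+\frac35\int_{\R^3}|u|^{10/3}+\frac12D(m-u^2,m-u^2).
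$$
The Euler equations are
\begin{equation}\label{eq:Euler}
-\Delta u+u^{7/3}=\phi u,\qquad -\Delta\phi=m-u^2 ,
\end{equation}
where $\phi=G\star(m-u^2)-a$ and $-a$ is the Fermi level. These equations still make sense for infinite systems and point nuclei.

\begin{defn}\label{def:GS}
A \emph{ground state} of $m\in\cM$ is a pair $(\rho,\phi)$ such that $\phi\in L^1_\loc(\R^3)$ is bounded from below, $\rho=\tau z^2$ for some constant $\tau\ge0$ and some positive continuous function $z$, and
\begin{equation}\label{eq:TFW}
-\Delta z+\rho^{2/3}z=\phi z,\qquad -\Delta\phi=m-\rho
\end{equation}
in the sense of distributions. For $K\ge2$, we call it a \emph{$K$-ground state} if $\phi\ge-K$.
\end{defn}

If $\tau>0$, this says that $u=\sqrt\rho$ is a positive solution to (\ref{eq:Euler}). The case $\tau=0$ describes fully ionized nuclei. The solutions considered in \cite{CLL,NO,FK} are ground states in this sense. The lower bound on $\phi$ serves to exclude a field applied from infinity, as in \cite{BM}. It holds automatically for neutral systems.

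\begin{prop}\label{prop:exist}
\begin{enumerate}
\item \emph{Neutral clusters.} Let $m\in\cM$ be compactly supported. Let $u\in H^1(\R^3)$ be a positive continuous solution to (\ref{eq:Euler}), with $\int u^2=m(\R^3)$ and $\phi=G\star(m-u^2)-a$ for some $a\in\R$. Then $\phi\ge-2$.
\item \emph{Neutral supercells.} Let $(u,\phi)$ be a solution to (\ref{eq:Euler}) with $m\in\cM$ and $u$ positive and continuous, which is periodic with respect to a lattice of $\R^3$. Then $\phi\ge-2$.
\item Every $m\in\cM$ has a $2$-ground state.
\end{enumerate}
\end{prop}

Bounds of this kind are due to Solovej \cite{Sol}; see also \cite{CLL}.

\section{Screening of local defects}\label{sec:results}

\subsection{Thick and thin hosts}\label{sec:thick}

For a measurable function $V:\R^3\to[0,1]$, let
$$
\lambda_V(R)=\inf\left\{\int_{B_R}\left(|\nabla f|^2+Vf^2\right),\ f\in H^1(B_R),\ \int_{B_R}f^2=1\right\}.
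$$

\begin{defn}
The function $V$ is \emph{thick} if $\sum_{l\ge0}4^l\lambda_V(2^l)=\infty$, and \emph{thin} otherwise. A measure $m\in\cM$ is thick (resp.\ thin) if the function
$$
V_m(x)=\min\big(1,m(B(x,1))\big)
$$
is thick (resp.\ thin).
\end{defn}

By Lemma~\ref{lem:Wiener} below, $m$ is thick if and only if $\Delta h=V_mh$ has no non-zero bounded non-negative solution.

\subsection{Hosts with local defects}\label{sec:defects}

A \emph{local defect} in $m\in\cM$ is a signed measure $\nu$ such that $m+\nu\in\cM$ and such that, outside some ball, $\nu$ is a function satisfying
\begin{equation}\label{eq:nu}
|\nu(x)|\le|x|^{-3-\beta}\quad\mbox{for }|x|\ge R_0,
\end{equation}
with $\beta>0$ and $R_0\ge1$. This includes adding, removing or moving finitely many point nuclei.

Let $(\rho,\phi)$ and $(\rho_\nu,\phi_\nu)$ be ground states of $m$ and $m+\nu$. The potential and the total charge density of the defect are
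$$
\psi=\phi_\nu-\phi,\qquad \tot=\nu-(\rho_\nu-\rho)=-\Delta\psi .
$$
The two ground states should be compared at the same Fermi level. We say that they \emph{agree at infinity} if
\begin{equation}\label{eq:b}
b:=\liminf_{R\to\infty}\,\langle\psi^2\rangle_{B_{2R}\setminus B_R}=0 .
\end{equation}
Our first result shows that the defect then has a well-defined charge, whatever the host.

\begin{thm}\label{thm:charge}
Let $m\in\cM$, let $\nu$ be a local defect in $m$, and consider ground states of $m$ and $m+\nu$ which agree at infinity. There exists $q\in\R$, called the \emph{charge of the defect}, such that
\begin{align}
&\lim_{r\to\infty}\int_{S_1}\left|r\psi(r\omega)-\frac q{4\pi}\right|^2d\omega=0,\label{eq:q1}\\
&\lim_{R\to\infty}\int_{\R^3}\theta(x/R)\,d\tot(x)=q\quad\mbox{for all $\theta\in C^\infty_c(\R^3)$ equal to $1$ near $0$,}\label{eq:q2}\\
&\lim_{r\to0}\frac1{|B_r|}\int_{B_r}\left|\widehat{\tot}(k)-(2\pi)^{-3/2}q\right|^2dk=0.\label{eq:q3}
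\end{align}
\end{thm}

We call the defect \emph{neutral} if $q=0$. In that case (\ref{eq:q3}) implies the neutrality property proved in \cite{CE} for periodic hosts. If $\tot$ is a finite measure, then $q=\tot(\R^3)$ by (\ref{eq:q2}). We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $m\in\cM$.
\begin{enumerate}
\item Assume that $m$ is thick. Then $m$ has a unique ground state, and its density is positive. For every local defect $\nu$, the measure $m+\nu$ has a unique ground state, the two ground states agree at infinity, and the defect is neutral.
\item Assume that $m$ is thin. Then $m$ has a continuum of ground states. Besides, there exist a non-negative $\nu\in C^\infty_c(\R^3)$, as small as we wish, and ground states of $m$ and $m+\nu$ which agree at infinity, for which $q\ne0$.
\end{enumerate}
In particular, the neutrality of all local defects, the uniqueness of the ground state and the thickness of $m$ are equivalent.
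\end{thm}

\begin{remark}
We do not claim that $\tot$ is a finite measure for every thick host, and we give no decay rate beyond (\ref{eq:q1}). For the hosts they consider, \cite{NO,FK} give exponential estimates, and the weak neutrality statements of \cite{CE,NO} also allow defects decaying more slowly than in (\ref{eq:nu}). What Theorem~\ref{thm:main} settles is the class of hosts.
\end{remark}

\subsection{Thermodynamic limit}\label{sec:TL}

\begin{thm}\label{thm:TL}
Let $m\in\cM$ be thick, with ground state $(\rho,\phi)$. Let $m_n\in\cM$ converge vaguely to $m$, and let $(\rho_n,\phi_n)$ be a $K$-ground state of $m_n$, with $K$ independent of $n$. Then $\rho_n\to\rho$ locally uniformly and $\phi_n\to\phi$ in $L^2_\loc(\R^3)$.
\end{thm}

By Proposition~\ref{prop:exist}, this applies with $K=2$ to any sequence of neutral clusters or neutral supercells exhausting the system, whatever their shapes. It also applies to $m+\nu$, which is thick when $m$ is.

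\subsection{The special cases of surfaces, wires and random media}\label{sec:examples}

\begin{prop}\label{prop:ex}
\begin{enumerate}
\item Assume that there exist $c,\ell>0$ and an unbounded sequence $(y_i)$ such that $|y_{i+1}-y_i|\le\ell$ and $m(B(y_i,\ell))\ge c$ for all $i$. Then $m$ is thick.
\item If $\limsup_{R\to\infty}\langle V_m\rangle_{B_R}>0$, then $m$ is thick. In particular, a stationary ergodic random measure which is not almost surely zero is almost surely thick.
\item If $\int(1+|x|)^{-1}dm(x)<\infty$, then $m$ is thin.
\end{enumerate}
\end{prop}

The first statement covers (\ref{eq:H}), as well as half-crystals, films, wires and nanotubes. The second one covers Poisson clouds and needs no moment assumption. Unit point nuclei placed at $(n^\alpha,0,0)$, $n\ge1$, form a thick host if $0<\alpha\le1$ and a thin one if $\alpha>1$. The equally spaced chain is thus on the borderline.

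\begin{proof}
Let $0\le\mu\le V_m$ be a function supported in $B_R$, with mass $W>0$. Let $f\in H^1(B_R)$, $\bar f=\langle f\rangle_{B_R}$ and $\mathcal E=\int_{B_R}(|\nabla f|^2+V_mf^2)$. The function $f-\bar f$ has an extension to $\R^3$ with Dirichlet energy at most $C\mathcal E$. Hence $|\int\mu(f-\bar f)|^2\le CD(\mu,\mu)\mathcal E$, while $|\int\mu f|^2\le W\mathcal E$. As $\int_{B_R}f^2\le CR^3\bar f^2+CR^2\mathcal E$, we get
$$
\frac1{R^2\lambda_{V_m}(R)}\le C\left(1+\frac RW+\frac{R\,D(\mu,\mu)}{W^2}\right).
$$
In the first case, we can find $c',L>0$ and, for all large integers $n$, points $x_n$ with $|x_n|\le Ln$, $|x_n-x_{n'}|\ge|n-n'|$ and $V_m\ge c'$ on $B(x_n,1/2)$. Let $\mu$ be equal to $c'$ on those of these balls which lie in $B_R$, and to zero elsewhere. Then $W\ge R/C$ and $D(\mu,\mu)\le CR\log R$, so that $4^l\lambda_{V_m}(2^l)\ge1/(Cl)$ for large $l$.

In the second case, we take $\mu=V_m1_{B_R}$. For infinitely many $R=2^l$ we have $W\ge R^3/C$, and $D(\mu,\mu)\le CR^5$, so that the terms of the series do not tend to zero. The random case follows from the ergodic theorem applied to the bounded field $V_m$.

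For the third statement, we use constant test functions in the definition of $\lambda_{V_m}$. The series is then bounded by $C\int V_m(1+|x|)^{-1}\le C\int(1+|x|)^{-1}dm$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We use Kato's inequality in the following form (see e.g.\ \cite{Brezis}): if $w,f\in L^1_\loc$ and $\Delta w\ge f$ in the sense of distributions, then $\Delta w_+\ge f1_{\{w>0\}}$. We also use the local maximum estimate and the Harnack inequality for $-\Delta+V$, with constants depending on the local $L^2$ norm of $V$ \cite{Trud}. Lastly, a non-negative superharmonic function $w$ on $\R^3$ satisfies $w\ge G\star(-\Delta w)$, by the Riesz decomposition.

We fix a radial function $j\in C^\infty_c(B_2)$ such that $j\ge0$, $\int j=1$ and $j>0$ on $\overline{B_1}$.

\subsection{Preliminary results}

Let $(\rho,\phi)$ solve (\ref{eq:TFW}). As $\Delta\phi$ is a measure, $\phi\in L^p_\loc$ for all $p<3$. Hence $z$, $\rho$ and $v:=\log z$ belong to $W^{2,p}_\loc$ for all $p<3$, and their gradients are in $L^p_\loc$ for all $p<\infty$. This justifies the computations below. We have
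\begin{equation}\label{eq:v}
\Delta v+|\nabla v|^2=\rho^{2/3}-\phi,\qquad\nabla\rho=2\rho\nabla v .
\end{equation}
For a $K$-ground state, we set
$$
g=\phi+K\ge0,\qquad t=\frac\rho{1+\rho}.
$$

The first lemma is a form of Solovej's argument \cite{Sol}.

\begin{lem}\label{lem:Sol}
Let $(\rho,\phi)$ be as in Definition~\ref{def:GS}, except that $\phi$ need not be bounded from below. Let $P=\frac12\rho^{2/3}-\phi$. Then, for all $P_0\ge2$,
\begin{equation}\label{eq:P}
\Delta P\ge\frac23\rho^{2/3}\left(P-\frac98\right),\qquad\Delta(P-P_0)_+\ge\frac23\rho^{2/3}(P-P_0)_+ .
\end{equation}
Any $K$-ground state satisfies $\rho\le3g^{3/2}$.
\end{lem}

\begin{proof}
Let $Y=\rho^{2/3}=\tau^{2/3}e^{4v/3}$. By (\ref{eq:v}), $\Delta Y\ge\frac43Y(Y-\phi)=\frac43Y(\frac Y2+P)$. As $m\ge0$,
$$
\Delta P\ge Y\left(\frac Y3-Y^{1/2}+\frac23P\right)\ge Y\left(\frac23P-\frac34\right).
$$
This and Kato's inequality give (\ref{eq:P}).

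For a $K$-ground state, $Y\ge2(P-K)$. Thus $w=(P-K)_+$ is locally bounded and $\Delta w\ge w^2$. If $\zeta$ is a standard cut-off function at scale $R$, then $\int w^2\zeta^4\le CR^{-2}\int w\zeta^2$, whence $\int w^2\zeta^4\le C/R$. So $w=0$, that is $\rho^{2/3}\le2g$.
\end{proof}

\begin{lem}\label{lem:test}
Let $(\rho,\phi)$ be a $K$-ground state and $\zeta\in C^\infty_c(\R^3)$. Let $k=1$, or $k=\kappa/(\kappa+\rho)$ with $\kappa>0$. Then
\begin{equation}\label{eq:test}
\int\zeta^2k\left(\frac12|\nabla v|^2+g\right)\le\int\zeta^2\left(k\rho^{2/3}+K\right)+2\int|\nabla\zeta|^2 .
\end{equation}
In the second case, $k\rho^{2/3}\le\kappa^{2/3}$.
\end{lem}

\begin{proof}
We multiply (\ref{eq:v}) by $\zeta^2k$ and integrate by parts. It remains to use $k\le1$, $\nabla k\cdot\nabla v\le0$ and $2\zeta\nabla\zeta\cdot\nabla v\le\frac12\zeta^2|\nabla v|^2+2|\nabla\zeta|^2$. The last claim follows from $\kappa^{1/3}\rho^{2/3}\le\kappa+\rho$.
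\end{proof}

\begin{lem}\label{lem:local}
\begin{enumerate}
\item If $(\rho,\phi)$ is a $K$-ground state of $m$ and $m(B(x,r+2))\le M$, then
$$
\sup_{B(x,r)}\rho+\|\phi\|_{L^2(B(x,r))}\le C,\qquad\sup_{B(x,r)}z\le C\inf_{B(x,r)}z,
$$
where $C$ depends only on $K$, $M$ and $r$.
\item If $m_n\to m$ vaguely, any sequence $(\rho_n,\phi_n)$ of $K$-ground states of $m_n$ has a subsequence converging in $C^0_\loc\times L^2_\loc$ to a $K$-ground state of $m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta$ be a cut-off function supported in $B=B(x,r+2)$ and equal to $1$ on $B(x,r+\frac32)$. The Poisson equation and (\ref{eq:test}) with $k=1$ give
$$
\int\rho\zeta^6\le M+C\int g\zeta^4,\qquad\int g\zeta^4\le C+\int\rho^{2/3}\zeta^4\le C+C\left(\int\rho\zeta^6\right)^{2/3}.
$$
So both integrals are bounded. The function $g-G\star(1_Bm)$ is subharmonic in $B$, hence bounded from above by $C$ in $B(x,r+1)$. This bounds $\phi$ in $L^2(B(x,r+1))$. As $-\Delta\sqrt\rho\le\phi\sqrt\rho$, the local maximum estimate bounds $\rho$ in $B(x,r+\frac12)$. The Harnack inequality then applies to $z$.

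For the second statement, we normalize $z_n(0)=1$. Then $\tau_n=\rho_n(0)$ is bounded, and $z_n$ is bounded in $H^2_\loc$ and locally bounded away from zero. Besides, $\phi_n$ is bounded in $W^{1,p}_\loc$ for $p<3/2$, hence relatively compact in $L^2_\loc$. We can therefore pass to the limit in (\ref{eq:TFW}) along a subsequence.
\end{proof}

The point of the next lemma is that its constants do not depend on $m$.

\begin{lem}\label{lem:Harnack}
There exist $\epsilon,C>0$, depending only on $K$, such that any $K$-ground state of any $m\in\cM$ satisfies
\begin{equation}\label{eq:small}
\rho(x)\le\epsilon\quad\Longrightarrow\quad\sup_{B(x,2)}\rho\le C\rho(x)\quad\mbox{and}\quad\|\phi\|_{L^2(B(x,2))}\le C .
\end{equation}
Consequently, $t(y)\le Ct(x)$ whenever $|x-y|\le2$.
\end{lem}

\begin{proof}
We first show that there is a universal $c>0$ such that, for all $y\in\R^3$ and $r>0$,
\begin{equation}\label{eq:Sommerfeld}
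m(B(y,r))\ge r^{-3}\quad\Longrightarrow\quad g\ge cr^{-4}\mbox{ in }B(y,r).
\end{equation}
By Lemma~\ref{lem:Sol}, $\tilde g=r^4g(y+r\,\cdot)$ satisfies $-\Delta\tilde g+3\tilde g^{3/2}\ge\tilde m$, where the rescaled measure $\tilde m\ge0$ is such that $\tilde m(B_1)\ge1$. Let $0\le\mu\le1_{B_1}\tilde m$ have mass $\delta\le1$, and let $W=G\star\mu$. Then $W\ge\delta/8\pi$ in $B_1$ and $W\le\delta/16\pi$ outside $B_5$. The function $w=(W-\delta/16\pi-\tilde g)_+$ vanishes outside $B_5$, and $\Delta w\ge-3W^{3/2}1_{B_5}$ by Kato's inequality. Since $\|W\|_{L^{5/2}(B_5)}\le C\delta$, we obtain
$$
w\le3G\star(W^{3/2}1_{B_5})\le C\delta^{3/2}.
$$
Thus $\tilde g\ge\delta/16\pi-C\delta^{3/2}$ in $B_1$, and (\ref{eq:Sommerfeld}) follows by fixing $\delta$ small.

Assume now that $\rho(x)\le\epsilon$. By Kato's inequality, $\tilde u=\min(\sqrt\rho,1)$ satisfies $\Delta\tilde u\le(1+K)\tilde u$. Its spherical means around $x$ are therefore at most $C\tilde u(x)$ up to radius $5$, so that
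$$
|\{\rho>1\}\cap B(x,5)|\le C\sqrt\epsilon .
$$
Let $y\in B(x,4)$ and $r\le1/2$. By (\ref{eq:test}) with $\kappa=1$, the integral of $g$ over $B(y,r)\cap\{\rho\le1\}$ is at most $Cr$. If $m(B(y,r))\ge r^{-3}$ and $C\sqrt\epsilon\le|B_r|/2$, this integral is at least $cr^{-4}|B_r|/2$, by (\ref{eq:Sommerfeld}). These two bounds are incompatible for small $r$. We fix such an $r$, and then $\epsilon\le1$, both depending only on $K$. Then $m(B(y,r))<r^{-3}$ for all $y\in B(x,4)$. Hence $m(B(x,4))\le C$, and Lemma~\ref{lem:local} gives (\ref{eq:small}).

The last claim follows from (\ref{eq:small}) if $\rho(x)\le\epsilon$, and from $t\le1$ otherwise.
\end{proof}

We turn to the linear criterion, which is in the spirit of \cite{Batty,GH}.

\begin{lem}\label{lem:Wiener}
For a measurable $V:\R^3\to[0,1]$, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ is thin;
\item[(b)] there exists a continuous function $h\ge0$ such that $\Delta h=Vh$ and $\sup h=1$;
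\item[(c)] there exists $f\in H^1_\loc(\R^3)$ such that $\displaystyle\int\frac{|\nabla f|^2+Vf^2}{1+|x|}<\infty$ and $\displaystyle\liminf_{R\to\infty}\,\langle f^2\rangle_{B_R}>0$.
\end{enumerate}
Any $h$ as in (b) satisfies (c) and $\langle h\rangle_{B_R}\to1$. Moreover, for each $r>0$ there is $c_r>0$ such that
\begin{equation}\label{eq:h}
\inf_{B(x,r)}h\ge c_rh(x),\qquad1-h(x)\ge c_rh(x)\int_{B(x,r)}V .
\end{equation}
\end{lem}

\begin{proof}
Assume (b). The first inequality in (\ref{eq:h}) is Harnack's, and the second one follows from it and from $1-h\ge G\star(Vh)$. As $h$ is bounded and subharmonic, $h(x)\le\langle h\rangle_{B(x,R)}=\langle h\rangle_{B_R}+o(1)$ for each $x$, so that $\langle h\rangle_{B_R}\to1$. Since $-\Delta(1-h^2)=2(|\nabla h|^2+Vh^2)$, we also have
\begin{equation}\label{eq:hen}
\int G\left(|\nabla h|^2+Vh^2\right)\le\frac12 .
\end{equation}
Hence (c) holds with $f=h$.

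If (c) holds, then $4^l\lambda_V(2^l)\le C2^{-l}\int_{B_{2^l}}(|\nabla f|^2+Vf^2)$ for large $l$. The right-hand side is summable, which gives (a).

Assume (a). Let $V_n=V1_{B_n}$, and let $h_n$ be the solution to $\Delta h_n=V_nh_n$ tending to $1$ at infinity. Then $0\le h_n\le1$ and $1-h_n=G\star(V_nh_n)$. By (\ref{eq:hen}) applied to $h_n$, the numbers $\mathcal E_l=2^{-l}\int_{B_{2^l}}(|\nabla h_n|^2+V_nh_n^2)$ satisfy $\sum_l\mathcal E_l\le C$, uniformly in $n$.

Let $R=2^l$, and let $f$ be the first Neumann eigenfunction of $-\Delta+V$ in $B_R$, with mean value $1$. For large $l$, $R^2\lambda_V(R)$ is small, and the Poincar\'e inequality gives $\int_{B_R}f^2\le2|B_R|$. Thus
$$
\int_{B_R}\left(|\nabla f|^2+Vf^2+R^{-2}(1-f)^2\right)\le CR^3\lambda_V(R).
$$
Let $\zeta$ be a cut-off function supported in $B_R$ and equal to $1$ on $B_{R/2}$. Testing the equation of $h_n$ with $\zeta(1-f)$, we get
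$$
\int_{B_{R/2}}V_nh_n\le\int\zeta V_nh_nf-\int\nabla h_n\cdot\nabla(\zeta(1-f))\le CR\,\mathcal E_l^{1/2}\left(R^2\lambda_V(R)\right)^{1/2}.
$$
By Newton's theorem, the mean value of $1-h_n$ on the sphere of radius $2^{l_0}$, with $l_0$ large, is
$$
\int\frac{V_nh_n(y)\,dy}{4\pi\max(2^{l_0},|y|)}\le C\sum_{l>l_0}2^{-l}\int_{B_{2^{l-1}}}V_nh_n\le C\Big(\sum_{l>l_0}4^l\lambda_V(2^l)\Big)^{1/2}.
$$
This tends to zero as $l_0\to\infty$, uniformly in $n$. A locally uniform limit of a subsequence of $(h_n)$ therefore satisfies (b).
\end{proof}

\begin{remark}\label{rem:stable}
If $\nu$ is a local defect in $m$, then $m$ is thin if and only if $m+\nu$ is. Indeed, $|V_{m+\nu}-V_m|\le|\nu|(B(\cdot,1))\in L^1(\R^3)$, so that a function satisfying (b) for one of the two measures satisfies (c) for the other. Next, covering $B(x,r)$ by balls of radius $1/2$, we see that
\begin{equation}\label{eq:cover}
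\min\big(1,m(B(x,r))\big)\le C_r\int_{B(x,r+1)}V_m .
\end{equation}
With (\ref{eq:h}), this shows in the same way that thickness does not depend on the choice of units.
\end{remark}

The following lemma allows us to pass from the electrons to the nuclei.

\begin{lem}\label{lem:transfer}
Let $(\rho,\phi)$ be a ground state of $m$. If $t$ is thin, then $m$ is thin.
\end{lem}

\begin{proof}
Let $h$ be given by Lemma~\ref{lem:Wiener} for $V=t$. By Lemma~\ref{lem:Harnack} and (\ref{eq:h}), $th\le C(1-h)$. We can thus choose $\delta\in(0,\frac14]$ such that $\rho\le\epsilon$ on the closure of $\Omega=\{h>1-2\delta\}$. By (\ref{eq:small}), $0\le g\star j\le C_1$ and $\rho\star j\le C_1t$ on $\overline\Omega$, for some $C_1>0$. Let
$$
\Psi=g\star j-\frac{2C_1}\delta\,(h-1+2\delta).
$$
In $\Omega$, this function is bounded and
$$
-\Delta\Psi=m\star j-\rho\star j+\frac{2C_1}\delta\,th\ge m\star j\ge cV_m .
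$$
Moreover, $\Psi\ge0$ on $\partial\Omega$ and $\Psi<0$ on $\{h>1-\delta\}$. The function equal to $\min(\Psi,0)$ in $\Omega$ and to $0$ elsewhere is therefore bounded, continuous and superharmonic on $\R^3$. Its Riesz measure is at least $cV_m$ on $\{h>1-\delta\}$, so that
$$
\int_{\{h>1-\delta\}}\frac{V_m}{1+|x|}<\infty .
$$
As $\langle h\rangle_{B_R}\to1$, the function $f=(h-1+\delta)_+$ satisfies condition (c) of Lemma~\ref{lem:Wiener} for $V_m$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}\label{sec:exist}

In the periodic case, integrating the second inequality in (\ref{eq:P}) over a cell gives $P\le2$, hence $\phi\ge-2$.

Consider next a solution with $m$ compactly supported, $\sqrt\rho\in H^1(\R^3)$ and $\phi=G\star(m-\rho)-a$. As $\rho\in L^1\cap L^3$, $\phi$ tends to $-a$ at infinity, and $\rho$ tends to $0$ by the local maximum estimate. So $P\to a$, and (\ref{eq:P}) and the maximum principle give
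\begin{equation}\label{eq:Pa}
-\phi\le P\le\max(a,2).
\end{equation}
Suppose that the system is a neutral cluster and that $a>2$. By (\ref{eq:P}) and (\ref{eq:Pa}), $a-P$ is non-negative and strictly superharmonic outside a large ball. Hence $a-P\ge c/|x|$ near infinity, with $c>0$. But $a-P\le G\star(m-\rho)$, and the mean value of the latter function on $S_r$ is $o(1/r)$, by Newton's theorem and neutrality. This contradiction proves the first statement.

For the third one, we first let $m\in C^\infty_c(\R^3)$, $m\ge0$, and $a\ge2$, and we consider
\begin{equation}\label{eq:I}
I(m,a)=\inf\left\{E(m,u)+a\int u^2,\ u\in H^1(\R^3)\right\}.
\end{equation}
The functional is coercive and weakly lower semicontinuous, so it has a minimizer $u\ge0$. This minimizer solves (\ref{eq:Euler}) with $\phi=G\star(m-u^2)-a$. By the Harnack inequality, either $u>0$ or $u=0$. In the latter case, minimality implies $-\Delta-\phi\ge0$ in the sense of quadratic forms, and $-\Delta z=\phi z$ has a positive solution by the Allegretto-Piepenbrink theorem \cite{CFKS}. In both cases, $(u^2,\phi)$ is an $a$-ground state of $m$, by (\ref{eq:Pa}).

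For a general $m\in\cM$, we apply this with $a=2$ to
\begin{equation}\label{eq:mn}
m_n=(1_{B_n}m)\star\big((2n)^3j(2n\,\cdot)\big),
\end{equation}
which converges vaguely to $m$, and we conclude by Lemma~\ref{lem:local}.

\subsection{Comparison of two ground states}\label{sec:two}

Let $(\rho_i,\phi_i)$, $i=1,2$, be $K$-ground states of $m_i\in\cM$, and let $v_i=\log z_i$. We set
\begin{gather*}
\nu=m_1-m_2,\quad\psi=\phi_1-\phi_2,\quad\sigma=\rho_1-\rho_2,\quad s=v_1-v_2,\quad p=\rho_1^{2/3}-\rho_2^{2/3},\\
e_0=(\rho_1+\rho_2)|\nabla s|^2+\sigma p\ge0,\qquad e=e_0+|\nabla\psi|^2,\qquad t=\frac{\rho_1}{1+\rho_1}.
\end{gather*}
Subtracting the two equations (\ref{eq:v}), we obtain
\begin{equation}\label{eq:psi}
\psi=p-\Delta s-2\nabla s\cdot\nabla v_1+|\nabla s|^2=p-\Delta s-2\nabla s\cdot\nabla v_2-|\nabla s|^2 .
\end{equation}
We multiply the first expression by $\rho_1$ and the second one by $\rho_2$. The difference is $\sigma\psi=e_0-{\rm div}(\sigma\nabla s)$. In any open set where $\nu$ is a bounded function, $\psi\in H^2_\loc$ and $\Delta\psi=\sigma-\nu$, so that
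\begin{equation}\label{eq:div}
{\rm div}\left(\psi\nabla\psi+\sigma\nabla s\right)=e-\nu\psi .
\end{equation}
Let $A=\rho_1+\rho_2$. Where $A>0$, we have $\frac23|\sigma|A^{-1/3}\le|p|\le|\sigma|\max(\rho_1,\rho_2)^{-1/3}$. The first inequality gives $(\sigma^2/A)^{5/3}\le\sigma^2A^{-1/3}\le\frac32\sigma p$, and the second one gives $tp^2\le\sigma p$. Therefore, in $\R^3$,
\begin{equation}\label{eq:pointwise}
|\sigma\nabla s|\le2e_0^{4/5},\qquad t\left(p^2+|\nabla s|^2\right)\le e_0 .
\end{equation}
By (\ref{eq:div}), (\ref{eq:pointwise}) and Young's inequality, for any smooth $\eta\ge0$ compactly supported in a set where (\ref{eq:div}) holds,
\begin{equation}\label{eq:basic}
\int\eta\left(|\nabla\psi|^2+\frac{e_0}2\right)\le-\int\psi\nabla\psi\cdot\nabla\eta+\int\eta\nu\psi+C\int\frac{|\nabla\eta|^5}{\eta^4}.
\end{equation}
The cut-off functions used in (\ref{eq:basic}) will be sixth powers of standard ones, so that the last integrand is bounded.

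\begin{lem}\label{lem:universal}
If $|\nu|\le1$ in $B(x,3)$, then $\int_{B(x,1)}(e+\psi^2)\le C$, where $C$ depends only on $K$.
\end{lem}

\begin{proof}
Let $\kappa>0$ and $k=\kappa/(\kappa+\rho_2)$. We multiply the second expression in (\ref{eq:psi}) by $\zeta^2$, integrate by parts, and use
\begin{gather*}
2\zeta\nabla\zeta\cdot\nabla s\le\frac12\zeta^2|\nabla s|^2+2|\nabla\zeta|^2,\qquad p\le\kappa^{2/3}+\frac{\sigma p}\kappa,\\
2|\nabla s||\nabla v_2|\le\left(\frac12+\frac{\rho_2}{2\kappa}\right)|\nabla s|^2+2k|\nabla v_2|^2 .
\end{gather*}
The term $\int\zeta^2k|\nabla v_2|^2$ is bounded by (\ref{eq:test}). As the two ground states play symmetric roles, we get
$$
\left|\int\zeta^2\psi\right|\le\frac1\kappa\int\zeta^2e_0+5(\kappa^{2/3}+K)\int\zeta^2+10\int|\nabla\zeta|^2 .
$$
Let $B\subset B(x,2)$ be a ball of radius $r\le1$, let $\zeta$ be a standard cut-off function supported in $B$, and let $\bar\psi=\int\zeta^2\psi/\int\zeta^2$ and $Y=r^{-3}\int_Be$. Optimizing in $\kappa$ gives $|\bar\psi|\le C(Y^{2/5}+r^{-2})$. Since $Y^{4/5}\le r^2Y+r^{-8}$, the Poincar\'e inequality yields
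\begin{equation}\label{eq:Poinc}
\int_B\psi^2\le Cr^2\int_Be+Cr^{-5}.
\end{equation}

Let $\mathcal E(r)=\int_{B(x,r)}e$, $r_n=2-2^{-n}$ and $\delta=2^{-n-2}$. We apply (\ref{eq:basic}) with a cut-off function equal to $1$ on $B(x,r_n)$ and supported in $B(x,r_n+\delta)$. We then cover the latter ball by $O(r^{-3})$ balls of radius $r\le\delta$ with bounded overlap, contained in $B(x,r_{n+1})$, and use (\ref{eq:Poinc}). This gives
$$
\mathcal E(r_n)\le C\delta^{-2}\int_{B(x,r_n+\delta)}\psi^2+C\delta^{-5}\le C\delta^{-2}\left(r^2\mathcal E(r_{n+1})+r^{-8}\right)+C\delta^{-5}.
$$
Taking for $r$ a small fixed multiple of $\delta$, we obtain $\mathcal E(r_n)\le2^{-11}\mathcal E(r_{n+1})+C2^{10n}$. As $\mathcal E(2)<\infty$, it follows by iteration that $\mathcal E(1)\le C$. We conclude with (\ref{eq:Poinc}).
\end{proof}

\begin{lem}\label{lem:coercive}
If $|\nu|\le1$ in $B(x,3)$, then, with $C$ depending only on $K$,
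$$
\int_{B(x,1)}t\psi^2\le C\int_{B(x,1)}\left(e_0+t|\nabla\psi|^2\right).
$$
\end{lem}

\begin{proof}
Let $B=B(x,1)$, $t_0=t(x)$ and $\mathcal E_0=\int_Be_0$. By Lemma~\ref{lem:Harnack}, $t_0/C\le t\le Ct_0$ in $B$, and we may assume that $t_0>0$. Let $\zeta$ be a standard cut-off function supported in $B$. As $\nabla t=2t(1-t)\nabla v_1$, the first expression in (\ref{eq:psi}) gives
$$
\int\zeta^2t\psi=\int\left(\zeta^2tp+2t\zeta\nabla\zeta\cdot\nabla s-2\zeta^2t^2\nabla v_1\cdot\nabla s+\zeta^2t|\nabla s|^2\right).
$$
By (\ref{eq:pointwise}), the first two terms are bounded by $C(t_0\mathcal E_0)^{1/2}$ and the last one by $\mathcal E_0$. For the third one, we write
$$
t^2|\nabla v_1||\nabla s|\le e_0^{1/2}\left(\frac{t\,|\nabla v_1|^2}{1+\rho_1}\right)^{1/2}
$$
and use (\ref{eq:test}) with $\kappa=1$, which gives the bound $C(t_0\mathcal E_0)^{1/2}$ again. Thus $\bar\psi=\int\zeta^2t\psi/\int\zeta^2t$ satisfies
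$$
t_0|\bar\psi|\le C(t_0\mathcal E_0)^{1/2}+C\mathcal E_0 .
$$
We multiply this by $|\bar\psi|$, which is bounded by Lemma~\ref{lem:universal}, and obtain $t_0\bar\psi^2\le C\mathcal E_0$. The result follows from the Poincar\'e inequality $\int_B(\psi-\bar\psi)^2\le C\int_B|\nabla\psi|^2$.
\end{proof}

From now on, $\nu$ satisfies (\ref{eq:nu}), $R_1=R_0+4$, and the constants depend only on $K$, $R_0$ and $\beta$. Let $b$ be the lower limit in (\ref{eq:b}). By Lemma~\ref{lem:universal}, $b<\infty$ and $\int_{|x|>R_0+3}|\nu\psi|\le C$.

\begin{lem}\label{lem:Liouville}
If $b>0$, then $m_1$ is thin. If $b=0$, then $\int_{|x|>R_1}e\le C$. If $b=0$ and $\nu=0$, the two ground states coincide.
\end{lem}

\begin{proof}
For $\ell\ge R_1$, let $w_\ell(x)=\ell(\ell^2+|x|^2)^{-1/2}$. This function is superharmonic, and
$$
\int|\nabla w_\ell|^5w_\ell^{-4}=C\ell^{-2}.
$$
Let $\xi$ be a cut-off function vanishing on $B_{R_0+3}$ and equal to $1$ outside $B_{R_1}$; if $\nu=0$, we take $\xi=1$ instead. Let $\theta$ be a cut-off function equal to $1$ on $B_1$ and supported in $B_2$. We apply (\ref{eq:basic}) to $\eta=\xi w_\ell\,\theta(\cdot/R)$ with $R\ge\ell$, and write $-\int\psi\nabla\psi\cdot\nabla\eta=\frac12\int\psi^2\Delta\eta$.

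On $B_{2R}\setminus B_R$, we have $|\Delta\eta|\le C\ell R^{-3}$ and $|\nabla\eta|^5\eta^{-4}\le C\ell R^{-6}$. The shell where $\xi$ varies contributes a bounded amount, by Lemma~\ref{lem:universal}. Elsewhere, $\Delta\eta\le0$. Letting $R\to\infty$ along a sequence realizing the lower limit $b$, we obtain
\begin{equation}\label{eq:weighted}
\int\xi w_\ell\,e\le C_0+C\ell^{-2}+C\ell b,\qquad\mbox{with $C_0=0$ if $\nu=0$.}
\end{equation}

If $b=0$, we let $\ell\to\infty$ and get $\int\xi e\le C_0$. If in addition $\nu=0$, then $e=0$. So $\rho_1=\rho_2$ and $\psi$ is constant, hence zero.

If $b>0$, we fix $\ell$. By (\ref{eq:weighted}) and Lemma~\ref{lem:coercive}, $(|\nabla\psi|^2+t\psi^2)/|x|$ is integrable at infinity. Thus $f=\xi\psi$ satisfies condition (c) of Lemma~\ref{lem:Wiener} for $V=t$, and $m_1$ is thin by Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:charge}}\label{sec:charge}

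We keep the above notation, with $m_1=m+\nu$, $m_2=m$ and $b=0$. By Lemma~\ref{lem:Liouville}, $\nabla\psi$ is square integrable outside $B_{R_1}$. By Hardy's inequality, so is $(\psi-c)/|x|$ for some constant $c$, and $c=0$ since $b=0$. For $|x|,r\ge R_1$, we set
$$
\chi=|x|\psi,\qquad X(r)=\int_{S_r}\psi^2=\int_{S_1}\chi(r\omega)^2\,d\omega,\qquad F=e_0+\frac{|\nabla\chi|^2}{|x|^2}.
$$

The $L^1$ norms on $B_{2R}\setminus B_R$ of the vector fields $\psi\nabla\psi$, $\psi^2x/|x|^2$ and $\sigma\nabla s$ are $o(R)$; for the last one, this follows from (\ref{eq:pointwise}) and H\"older's inequality. So these fields have no flux at infinity. Integrating the identity $|\nabla\psi|^2=|\nabla\chi|^2/|x|^2-{\rm div}(\psi^2x/|x|^2)$ and (\ref{eq:div}) outside $B_r$, we find
$$
\int_{|x|>r}|\nabla\psi|^2=\frac{X(r)}r+\int_{|x|>r}\frac{|\nabla\chi|^2}{|x|^2},\qquad\int_{|x|>r}(e-\nu\psi)=-\int_{S_r}\left(\psi\partial_r\psi+\sigma\partial_rs\right).
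$$
In particular, $X(r)\le Cr$ and $\int_{|x|>R_1}F\le C$. As $\frac12X'(r)=X(r)/r+\int_{S_r}\psi\partial_r\psi$, we obtain the almost monotonicity formula
\begin{equation}\label{eq:mono}
\frac12X'(r)=-\int_{|x|>r}F-\int_{S_r}\sigma\partial_rs+\int_{|x|>r}\nu\psi\qquad\mbox{for a.e. }r>R_1 .
\end{equation}

We integrate (\ref{eq:mono}) from $R_1$ to $L$, and set $\eta_L=(\min(|x|,L)-R_1)_+$. The integral of $|\sigma\nabla s|$ over $B_{R_1+1}\setminus B_{R_1}$ is bounded. For $R_1+1<|x|<L$, we use $|\sigma\nabla s|\le\frac12\eta_Le_0+C(|x|-R_1)^{-4}$. With (\ref{eq:nu}), this gives
\begin{equation}\label{eq:boot}
X(L)+\int\eta_LF\le C+C\int_{R_1}^\infty r^{-1-\beta}\min\left(1,\frac Lr\right)X(r)^{1/2}\,dr .
\end{equation}
If $X(r)\le Cr^\gamma$ with $0<\gamma\le1$, then (\ref{eq:boot}) implies $X(L)\le CL^{\gamma/2}$. After finitely many steps we have $\gamma<2\beta$, and the right-hand side of (\ref{eq:boot}) is bounded. Therefore
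\begin{equation}\label{eq:bounds}
\sup_{r\ge R_1}X(r)+\int_{|x|>R_1}\left(|x|e_0+\frac{|\nabla\chi|^2}{|x|}\right)\le C .
\end{equation}
It follows from (\ref{eq:pointwise}), (\ref{eq:bounds}) and H\"older's inequality that
$$
\int_{|x|>r}|\sigma\nabla s|\le Cr^{-1/5},\qquad\int_{|x|>r}|x||\nu\psi|\le Cr^{-\beta}.
$$
By (\ref{eq:mono}), $X'$ is integrable, so that $X$ has a limit $X(\infty)$, and
\begin{equation}\label{eq:Xinfty}
X(\infty)\le X(r)+C\left(r^{-1/5}+r^{-\beta}\right)\qquad\mbox{for all }r\ge R_1 .
\end{equation}

Let $c(R)=\langle\chi\rangle_{B_{2R}\setminus B_R}$. By (\ref{eq:bounds}) and the Poincar\'e inequality, $\chi(R\,\cdot)-c(R)$ tends to zero in $H^1(B_2\setminus\overline{B_1})$, hence in $L^2(S_1)$. So $4\pi c(R)^2\to X(\infty)$. Being continuous, $c(R)$ has a limit, which we denote by $q/4\pi$. This proves (\ref{eq:q1}), and
\begin{equation}\label{eq:Xq}
X(\infty)=\frac{q^2}{4\pi}.
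\end{equation}

Let $\psi_R=R\psi(R\,\cdot)-qG$. By (\ref{eq:q1}), $\psi_R\to0$ in $L^1_\loc(\R^3)$ and in $L^2_\loc(\R^3\setminus\{0\})$. By (\ref{eq:q1}) and (\ref{eq:bounds}), $\nabla\psi_R\to0$ in $L^2(\R^3\setminus B_1)$. Since
$$
-\Delta\psi_R=R^3\tot(R\,\cdot)-q\delta_0,
$$
we get (\ref{eq:q2}). Lastly, let $\theta$ be a cut-off function equal to $1$ on $B_1$. Then $\theta\psi_R\to0$ in $L^1$ and $\nabla((1-\theta)\psi_R)\to0$ in $L^2$. The Fourier transform of $-\Delta\psi_R$, which is $\widehat{\tot}(\cdot/R)-(2\pi)^{-3/2}q$, thus tends to zero in $L^2(B_1)$. This is (\ref{eq:q3}).

\subsection{Thick hosts and thermodynamic limit}

We prove the first statement of Theorem~\ref{thm:main}. Let $m$ be thick and let $\nu$ be a local defect. By Remark~\ref{rem:stable}, $m+\nu$ is thick. Both measures have a ground state by Proposition~\ref{prop:exist}. By Lemma~\ref{lem:Liouville}, each of these ground states is unique, and they agree at infinity. Their densities are positive by Lemma~\ref{lem:transfer}, since the function $t=0$ is thin.

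It remains to show that $q=0$. Since $|\nabla\psi|^2\le2(|\nabla\chi|^2+\psi^2)/|x|^2$, Lemma~\ref{lem:coercive} gives, for any unit ball $B$ far from the origin,
$$
\int_Bt\psi^2\le C\int_B\left(F+\frac{t\psi^2}{|x|^2}\right).
$$
If $B$ is far enough, the last term is absorbed by the left-hand side. We multiply by the distance from $B$ to the origin and sum over a covering with bounded overlap. By (\ref{eq:bounds}), $t\chi^2/|x|$ is integrable at infinity, as is $|\nabla\chi|^2/|x|$.

Let $f$ be the function $\chi$, cut off on a large ball. By (\ref{eq:q1}), $\langle f^2\rangle_{B_R}\to(q/4\pi)^2$. If $q$ were not zero, $t$ would be thin by Lemma~\ref{lem:Wiener}, and $m+\nu$ would be thin by Lemma~\ref{lem:transfer}. Hence $q=0$.

Theorem~\ref{thm:TL} follows from the uniqueness of the ground state and the second statement of Lemma~\ref{lem:local}.

\subsection{Thin hosts}

We finally prove the second statement of Theorem~\ref{thm:main}. Let $m$ be thin, and let $h$ be given by Lemma~\ref{lem:Wiener} for $V=V_m$. By (\ref{eq:h}) and (\ref{eq:cover}), we can choose $\delta\in(0,\frac12]$ such that $m(B(x,5))\le1$ for all $x$ in the closure of $\Omega=\{h>1-\delta\}$.

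Let $m_n$ be defined by (\ref{eq:mn}), and let $\nu_0=j(\cdot-x_0)$, where $x_0$ will be chosen later. For $a\ge2$ and $0\le\alpha\le1$, let $(\rho_{n,a,\alpha},\phi_{n,a,\alpha})$ be an $a$-ground state of $m_n+\alpha\nu_0$ obtained from (\ref{eq:I}). We set
$$
\gamma_{n,a,\alpha}=(\phi_{n,a,\alpha}+a)\star j=G\star(m_n+\alpha\nu_0-\rho_{n,a,\alpha})\star j .
$$
This function is non-negative and tends to zero at infinity. We claim that
\begin{equation}\label{eq:barrier}
0\le\gamma_{n,a,\alpha}\le C_a\,(1-h+\alpha)\quad\mbox{in }\Omega,
\end{equation}
with $C_a$ independent of $n$, $\alpha$ and $x_0$.

By Lemma~\ref{lem:local}, $\gamma_{n,a,\alpha}\le C_1$ on $\overline\Omega$. Let $W=(1-h)\star1_{B_4}$. As $1-h$ is superharmonic, $0\le W\le|B_4|(1-h)$. For $x\in\Omega$, (\ref{eq:cover}) and (\ref{eq:h}) give
$$
(m_n\star j)(x)\le Cm(B(x,3))\le C_2\int_{B(x,4)}V_mh=-C_2\Delta W(x).
$$
The function
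$$
\gamma_{n,a,\alpha}-C_2W-\alpha\,G\star\nu_0\star j-\frac{C_1}\delta(1-h)
$$
is therefore subharmonic in $\Omega$. It is non-positive on $\partial\Omega$, and so is its upper limit at infinity. The maximum principle gives (\ref{eq:barrier}).

\medskip

\emph{Non-uniqueness.} We take $\alpha=0$ and let $n\to\infty$ along a subsequence. By Lemma~\ref{lem:local}, we obtain an $a$-ground state $(\rho,\phi)$ of $m$. By (\ref{eq:barrier}) and the fact that $\sup h=1$, it satisfies $\inf(\phi\star j)=-a$. Different values of $a\ge2$ thus give different ground states.

\medskip

\emph{A charged defect.} By (\ref{eq:barrier}), we can choose $x_0\in\Omega$ such that, for any small enough $\alpha_0>0$,
$$
\gamma_{n,3,\alpha}(x_0)\le\frac12\qquad\mbox{for all $n$ and all $0\le\alpha\le\alpha_0$.}
$$
Let $I_n(a,\alpha)=I(m_n+\alpha\nu_0,a)$. This function is concave in $a$, and $I_n-\frac12\alpha^2D(\nu_0,\nu_0)$ is concave in $\alpha$, both being infima of affine functions. Wherever the partial derivatives exist, they are
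$$
\partial_aI_n=\int\rho_{n,a,\alpha},\qquad\partial_\alpha I_n=D(\nu_0,m_n+\alpha\nu_0-\rho_{n,a,\alpha})=\gamma_{n,a,\alpha}(x_0).
$$
Computing $I_n(3,\alpha_0)-I_n(2,\alpha_0)-I_n(3,0)+I_n(2,0)$ in two ways, we get
$$
\int_2^3\left(\int_{\R^3}(\rho_{n,a,\alpha_0}-\rho_{n,a,0})\right)da=\int_0^{\alpha_0}\big(\gamma_{n,3,\alpha}(x_0)-\gamma_{n,2,\alpha}(x_0)\big)\,d\alpha\le\frac{\alpha_0}2 .
$$
Hence there exists $a_n\in[2,3]$ such that
$$
q_n:=\alpha_0-\int_{\R^3}(\rho_{n,a_n,\alpha_0}-\rho_{n,a_n,0})\ge\frac{\alpha_0}2 .
$$

The two corresponding $3$-ground states agree at infinity, and $q_n$ is the charge of the defect $\nu=\alpha_0\nu_0$ in $m_n$. The estimates of Section~\ref{sec:charge} apply to them with $K=3$, $R_0=|x_0|+2$ and $\beta=1$, hence uniformly in $n$. By (\ref{eq:bounds}), (\ref{eq:Xinfty}) and (\ref{eq:Xq}), the associated functions $X_n$ satisfy
$$
\frac{\alpha_0^2}{16\pi}-Cr^{-1/5}\le X_n(r)\le C\qquad\mbox{for all }r\ge R_1 .
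$$
By Lemma~\ref{lem:local}, a subsequence of these pairs converges to ground states of $m+\nu$ and $m$. The potentials converge in $L^2_\loc(\R^3)$, so the limiting function $X$ obeys the same two inequalities. The upper bound shows that the limiting ground states agree at infinity. The lower bound and (\ref{eq:Xq}) show that the charge of the defect satisfies $|q|\ge\alpha_0/2$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
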